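# Exponential Distributions in the Burridge–Knopoff Model: Exact Results

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the homogeneous, deterministic Burridge–Knopoff model has stationary states in which the number of blocks, the moment and the duration of an event have exponential tails. Inertia, velocity-weakening friction and a finite pulling speed are all retained. For an explicit ensemble of initial conditions on a ring, the frequency of events with at least $n$ blocks is $n^{-3/2}e^{-n/n_c}$, up to factors independent of the system size, and $n_c$ is given in closed form. The result covers equal spring constants, with the parameters at which exponential distributions were found numerically. We also prove a threshold for slips of minimum length, which equals the reported upper end of the exponential regime. Finally, the same parameters support any other tail on open sets of initial conditions.

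## I. Introduction

The spring-block chain of Burridge and Knopoff (BK) [1] is a standard model of stick-slip motion on a fault. Carlson and Langer [2] found that it produces a limited range of power-law statistics without any disorder. In experiments on a sheared gel, Rubio and Galeano [3] found exponential statistics instead.

De Sousa Vieira [4] then observed exponential distributions in simulations of the BK model, for stiffness parameter $\nu_l\lesssim2$. She reported the same results for different initial conditions and for open and periodic boundaries. Later simulations explored the parameter space [5] and found exponential rupture lengths with rate-and-state friction [6]. To our knowledge, no exponential law has been proved for the homogeneous inertial chain.

The closest related results concern simpler systems or special solutions. A single block has a transition between small and finite slips [7], and two blocks have a continuum of periodic orbits [8]. Sakaguchi and Morita [9] found numerically a traveling wave of one-block slips. Their linearized formula for its slip is singular at the threshold of Theorem 1 below. The Olami–Feder–Christensen automaton with periodic boundaries settles into periodic states [10]. Drossel [11] observed that the large avalanches of those states lift sites exactly to threshold, and attributed their survival to finite numerical precision.

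Here we show that in the inertial model such marginal events survive in exact arithmetic and attract open sets of initial conditions. We then determine their statistics. The description of avalanches by random walks is familiar from queues and mean-field models [12]. Our task is to derive it from Newton's equations, without a weak-coupling or quasistatic approximation.

Section II describes the model and states the results, Section III contains the proofs, and Section IV discusses their scope.

## II. The Burridge–Knopoff Model

We take blocks $j=0,\dots,N-1$ on a ring. Bond $j$ joins blocks $j-1$ and $j$. In the units of Ref. [4], a moving block obeys

$$\ddot U_j=f_j-\Phi(\dot U_j),\qquad f_j=\nu\tau-(AU)_j,\qquad \Phi(v)=\frac1{1+v/\nu_f},\tag{1}$$

where

$$(Ax)_j=\omega^2x_j-\epsilon(x_{j-1}+x_{j+1}),\qquad \epsilon=\nu_l^2>0,\qquad \omega^2=1+2\epsilon .$$

Backward motion is forbidden, and a block at rest stays at rest while $f_j\le1$. We write $\alpha=1/(2\nu_f)$, $(\nabla x)_j=x_j-x_{j-1}$ and $x_+=\max(x,0)$. The *state* consists of all positions and velocities.

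The constraint adds to Eq. (1) a nonnegative reaction that vanishes when $\dot U_j>0$. The system is therefore a Lipschitz perturbation of a maximal monotone equation and has unique global solutions [13]. For two solutions, the product of the reaction difference and the velocity difference is nonpositive. If one of them feels an extra force $h$, Gronwall's inequality gives, on bounded time intervals,

$$|\text{difference of states}|\le C\big(|\text{initial difference}|+\|h\|_{L^1}\big).\tag{2}$$

A *slip* is the closure of a maximal time interval during which a block moves. Slips of adjacent blocks belong to the same *event* if they intersect. The moment $m$ of an event is its total displacement, and $\delta\tau$ is its duration.

A block whose neighbors are at rest slips according to

$$\ddot u=1+\nu t-\omega^2u-\Phi(\dot u),\qquad u(0)=\dot u(0)=0.\tag{3}$$

It stops at a finite time $t_s$ (Lemma 1). Put $D=u(t_s)$ and $T=D/\nu$. The only assumption on the parameters in our statistical results is

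$$T>2t_s.\tag{4}$$

**Theorem 1.**

(a) Let $\omega<\alpha$ and $v_1=1/(2\omega)-\nu_f$. In every solution of Eq. (1), for all $N$ and $\nu$, every complete slip has length at least $2v_1/\omega$. Condition (4) holds if $v_1>2\nu$ and

$$v_1/\nu>2+3\pi/2+\ln(\omega^2v_1/\nu),\tag{5}$$

and in particular for all small $\nu$.

(b) Let $\omega>\alpha$. Then $D=O(\nu)$ as $\nu\to0$. Condition (4) fails if $1+\exp(\pi\alpha/\sqrt{\omega^2-\alpha^2})\le2\omega^2$.

The threshold $\omega=\alpha$ is $\nu_l=\sqrt{(\alpha^2-1)/2}$. For the value $\nu_f=1/6$ of Ref. [4], it is exactly $\nu_l=2$.

With $\nu=0.01$, as in Ref. [4], condition (4) holds for all $\nu_l\le1.1$. Indeed, the left side of (5) then exceeds $10.36$, while $\omega^2v_1=\omega/2-\omega^2/6\le3/8$ keeps the right side below $10.34$. Condition (4) fails for $\nu_l\ge3$, since $1+e^3<38$. Thus it holds at $\nu_l=1$, where Ref. [4] found exponentials, and fails at $\nu_l=3$ and $10$, where it did not.

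Now assume (4). Define a staircase by $\Pi(t)=u(t)$ on $[0,t_s]$, $\Pi(t)=D$ on $[t_s,T]$, and $\Pi(t+T)=\Pi(t)+D$. Given phases $\theta_j$, set

$$U^\theta_j(\tau)=C_j+\Pi(\tau-\theta_j),\qquad (AC)_j=\nu\theta_j-1+\epsilon D\sum_\pm\Big\lceil\frac{\theta_j-\theta_{j\pm1}}T\Big\rceil .\tag{6}$$

The *delay* $\phi_j\in[0,T)$ is $\theta_j-\theta_{j-1}$ modulo $T$.

If all delays lie in $[t_s,T-t_s]$, adjacent blocks never move together. Equation (1) then reduces to Eq. (3) during each slip, and between slips $f_j$ increases to 1. So $U^\theta$ is an exact solution with $T$-periodic velocities, which we call a *relay state*. When all $\phi_j<T-t_s$, its events are the maximal strings of blocks joined by bonds with $\phi_j=t_s$. An event with $n$ blocks has

$$m=nD,\qquad \delta\tau=nt_s.\tag{7}$$

Our initial conditions are relay waves with small random timing errors. Fix an integer $J$ with $J(T-2t_s)>T$, and let $d=N-J$. Choose reference phases $\bar\theta$ with delay $t_s$ on bonds $1,\dots,d$ and delays in $(t_s,T-t_s)$ on the other $J$ bonds. The choice of $J$ allows the delays to sum to a multiple of $T$, as they must.

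Let $X_1,X_2,\dots$ be independent and identically distributed in $[-1,1]$, with a density that is positive near 0. Put

$$S_0=0,\qquad S_j=X_1+\dots+X_j,\qquad P_n=\Pr(S_1>0,\dots,S_n>0).$$

Take $\theta_j=\bar\theta_j-\eta S_j$ for $0\le j\le d$, and $\theta_j=\bar\theta_j$ elsewhere. Start the chain anywhere within distance $\eta^2$ of the state of $U^\theta$. The ensemble may thus have a density in the full phase space. The subsequent motion is deterministic.

**Theorem 2.** Assume (4), $N\ge N_0$ and $0<\eta\le\eta_0(N)$. Every solution in the ensemble converges to a relay state, and so do the times at which its slips begin and end. There are constants $c_1,c_2>0$, depending only on $\nu_l$ and the law of $X_1$, for which the limiting state has the following properties.

(a) Let $\langle X_1\rangle<0$. Let $R(n)$ be the mean number of events with at least $n$ blocks, per block and per period. For $1\le n\le N/2$,

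$$c_1\,n^{-3/2}e^{-n/n_c}\le R(n)\le c_2\,n^{-3/2}e^{-n/n_c},\qquad e^{-1/n_c}=\min_\lambda\,\langle e^{\lambda X_1}\rangle .\tag{8}$$

Moments and durations follow the same law, with $m_c=Dn_c$ and $\delta\tau_c=t_sn_c$.

(b) For any $\langle X_1\rangle$, the number $n_0$ of blocks in the event containing block 0 satisfies $c_1P_n\le\Pr(n_0\ge n)\le c_2P_n$ for $n\le d+1$.

We use three classical facts about walks with such steps [14,15]. For negative mean, $P_n\sim Cn^{-3/2}e^{-n/n_c}$. For zero mean, $P_n\sim Cn^{-1/2}$. For positive mean, $P_n$ has a positive limit. Part (b) therefore shows that the sign condition in (a) is sharp. A power law appears at zero mean, and system-size events appear at positive mean.

In the limit, consecutive slips of an event just touch. The next theorem shows that the persistence of large events does not depend on counting touching slips as connected.

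**Theorem 3.** Assume (4). Divide the ring into at least $J$ arcs, so that every arc with two or more blocks is preceded by a one-block arc. For a nonempty open set of initial states, the events in every sufficiently late cycle are exactly these arcs, and adjacent blocks of an arc move simultaneously for a positive time.

In particular, every size distribution with finite support, rational weights and weight at least $1/2$ at $n=1$ has an open basin on some ring. At $\nu_l=1$ this includes truncated power-law tails of any exponent, to any accuracy.

## III. Analytical Results

### A. A single slip

Let $v=\dot u$, $v_*=\nu/\omega^2$ and $\beta(t)=-\Phi'(v(t))\in(0,2\alpha]$. Differentiating Eq. (3) shows that $q=v-v_*$ solves

$$\ddot q-\beta\dot q+\omega^2q=0.\tag{9}$$

This is also the linearization of Eq. (3). Let $g$ be its solution with $g(0)=0$ and $\dot g(0)=1$.

**Lemma 1.** The time $t_s$ is finite, and $v$ has exactly one critical point in $(0,t_s)$, a maximum above $2v_*$. Moreover $\gamma\equiv-\dot v(t_s)>0$ and $g(t_s)<0$.

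*Proof.* The derivative of $\dot q^2+\omega^2q^2$ is $2\beta\dot q^2$. Hence

$$\dot q^2+\omega^2q^2>\omega^2v_*^2\qquad(t>0).\tag{10}$$

Since $q\ge-v_*$, every critical point has $q>v_*$ and is a strict maximum. So there is at most one.

If the block never stopped, $v$ would have a limit in $[0,\infty]$. The limit $v_*$ is excluded by (10). Any other limit is excluded by $\dot v=1-\Phi(v)-\omega^2\int_0^tq$. Thus $t_s<\infty$, and (10) gives $\gamma>0$.

Let $B=\exp\int_0^t\beta$. The same energy identity gives $\dot g^2+\omega^2g^2<B^2$ for $t>0$, while the Wronskian is $q\dot g-\dot qg=-v_*B$. At a zero of $g$ in $(0,t_s]$ we therefore have $|q|>v_*$, hence $q>0$ and $\dot g<0$. So $g$ has at most one such zero, and it is not $t_s$. It has one by Sturm's separation theorem, because $q$ has two zeros. Hence $g(t_s)<0$. ∎

The last inequality says that holding a block back at the start of its slip makes the slip longer.

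*Proof of Theorem 1.* (a) Consider any slip in any solution, and put $v=\dot U_j$ and $Y=1-f_j$. Initially $v=0$ and $Y\le0$. Since the neighbors never move backward,

$$\dot v=1-\Phi(v)-Y,\qquad \dot Y\le\omega^2v .$$

For $v\le v_1$ we have $1-\Phi(v)\ge2\omega v$, so $Z=Y-\omega v$ satisfies $\dot Z\le\omega Z$. Thus $Z\le0$ and $\dot v\ge\omega v$ until $v$ reaches $v_1$. At the maximum of $v$ we then have $Y=1-\Phi(v)\ge2\omega v_1$. Integrating $\dot Y\le\omega^2v$ shows that the slip has length at least $2v_1/\omega$.

We next bound the duration of the isolated slip. By (10), the rise from 0 to $v_*$ takes at most $\pi/(2\omega)$. The rise from $v_*$ to $v_1$ takes at most $\omega^{-1}\ln(v_1/v_*)$, and the remaining rise at most $D/v_1$. During the fall $\dot q^2\ge\omega^2(q_{\max}^2-q^2)$, so the fall takes at most $\pi/\omega$. Therefore

$$t_s\le D/v_1+\omega^{-1}\big[3\pi/2+\ln(\omega^2v_1/\nu)\big].$$

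With $D\ge2v_1/\omega$ and (5), this gives $2\nu t_s<D$, which is (4).

(b) Write $(-\omega q,\dot q)=\mathcal R(\cos\varphi,\sin\varphi)$. Then $\dot\varphi=\omega+\beta\sin\varphi\cos\varphi\ge\omega-\alpha$, so $t_s\le2\pi/(\omega-\alpha)$. Also

$$\frac{d\ln\mathcal R}{d\varphi}=\frac{\beta\sin^2\varphi}{\omega+\beta\sin\varphi\cos\varphi},$$

which increases with $\beta$. Replacing $\beta$ by $2\alpha$ and integrating over $[0,\pi]$ gives

$$v_{\max}\le v_*\big[1+\exp\big(\pi\alpha/\sqrt{\omega^2-\alpha^2}\big)\big].$$

Both claims follow from $D\le v_{\max}t_s$. ∎

### B. Relaxation of small overlaps

Let $\bar\theta$ be any reference with delays in $[t_s,T-t_s)$. Call a bond *tight* if its delay is $t_s$, and suppose that not all bonds are tight. Let $\theta-\bar\theta=O(\eta)$, and start within $\eta^2$ of the state of $U^\theta$.

Shift the time origin so that the motion starts in $[-4T,-3T]$ and no reference slip begins or ends at a multiple of $T$. *Window* $k$ is the interval $[kT,(k+1)T]$. Constants in $O(\cdot)$ may depend on $N$ and the parameters, but not on $k$ or $\eta$.

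**Lemma 2.** There are $c,\mu,K>0$ such that the following holds for small $\eta$. Let $\rho_0=K\eta$ and $\rho_{k+1}=\rho_k(1-\mu\rho_k^2)$. There are vectors $Q^k$ with $Q^0=\bar\theta-\theta+O(\eta^2)$ and

$$Q^{k+1}=Q^k-A\zeta^k+O(\rho_k^4).\tag{11}$$

Here $z^k=\nabla Q^k$, and $\zeta^k_j=c(z^k_j)_+^3$ on tight bonds, while $\zeta_j^k=0$ on the others. On a tight bond $z_j^k\le\rho_k$, and the two slips overlap in window $k$ for a time $(z_j^k)_++O(\rho_k^2)$. The solution and its starting and stopping times converge to those of the relay state with phases $\bar\theta-Q^\infty$.

Note that $\rho_k\asymp(\eta^{-2}+k)^{-1/2}$. By telescoping, $\sum_k\rho_k^3=\rho_0/\mu$, and so $\sum_k\rho_k^4=O(\eta^2)$.

*Proof.* In Steps 1–3 we assume that the state stays within a small distance $\delta$ of the reference. Step 4 verifies this.

*Step 1: order of the slips.* Near the end of a reference slip, $f_j-\Phi\le-\gamma/2$. So block $j$ stops within $O(\delta)$ of the reference time. At rest, both $f_j$ and the reference force grow at rate at least $\nu$. So the block also starts within $O(\delta)$ of the reference time.

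It cannot stop prematurely. While its velocity is below $v_*$, the force $f_j$ keeps growing and the block accelerates. Once it reaches $v_*$, the reference velocity, which has a single maximum, exceeds $\delta$ until $O(\delta)$ before the reference stop.

Slips thus correspond one to one with reference slips. Overlaps last $O(\delta)$. They occur only on tight bonds, between the end of a slip of $j-1$ and the start of a slip of $j$.

*Step 2: effect of an overlap.* Define the nominal starting time $\vartheta$ of a slip of block $j$ by

$$\nu\vartheta=1+\omega^2U_j-\epsilon(U_{j-1}+U_{j+1}).$$

Here $U_j$ is taken before the slip, and $U_{j\pm1}$ in the middle of it, when both neighbors are at rest. Let $w\ge0$ be the overlap with the slip of $j-1$. Let $\hat w$ bound the overlaps of the present slip and, if $w>0$, those of that slip of $j-1$. We claim

$$\begin{gathered}\text{start}=\vartheta+O(w^2),\qquad \text{stop}=\vartheta+t_s+O(\hat w^3),\\ \text{length}=D+\nu cw^3+O(\hat w^4),\qquad c=-\frac{\epsilon\gamma\,g(t_s)}{6\nu}>0.\end{gathered}\tag{12}$$

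In the variable $t=\tau-\vartheta$, the displacement obeys Eq. (3) with an extra force $h$. In the initial overlap, $h$ is $-\epsilon$ times the distance that $j-1$ has yet to travel. This is $O(w^2)$, which gives the starting time.

Between $\vartheta$ and the start we put $h=-\nu t$, so that the equation holds from $t=0$ with zero data. This adds $O(w^4)$ to $\|h\|_{L^1}$. Block $j+1$ starts with zero velocity and zero acceleration, so the final overlap adds $O(\hat w^4)$.

Hence $\|h\|_{L^1}=O(\hat w^3)$, and the displacement and velocity differ from $u$ and $\dot u$ by $O(\hat w^3)$. (We continue $u$ smoothly a little beyond $t_s$.) Since $\gamma>0$, the stopping time follows.

The same estimates for block $j-1$ show that its acceleration during the overlap is $-\gamma+O(\hat w)$. The integral of $h$ over that overlap is therefore $-\epsilon\gamma w^3/6+O(\hat w^4)$. A unit impulse at a time $O(\hat w)$ changes the final displacement, to first order, by $g(t_s)+O(\hat w)$. Nonlinear terms and the shift of the stopping time contribute $O(\hat w^6)$. This proves (12).

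*Step 3: the recursion.* Let $x_j^k$ be the position reached by block $j$ in its last slip ending before $kT$, minus the reference value. Put $Q^k=-Ax^k/\nu$. For $U^\theta$ itself, Eq. (6) gives $Q^k=\bar\theta-\theta$.

Let $w^k_j$ be the overlap on bond $j$ in window $k$, and let $\hat w_k$ be the largest overlap in windows $k-1$ and $k$. Since $2t_s<T$, Eq. (12) gives

$$x_j^{k+1}-x_j^k=\nu c\,(w_j^{k'})^3+O(\hat w_k^4),\qquad k'\in\{k-1,k\}.\tag{13}$$

Consider the two slips that meet on a tight bond $j$ in window $k$. Each rest position entering their nominal times is the latest one reached by its block just before or just after the meeting. It is therefore given by $x^k$ or $x^{k+1}$. So $\vartheta_{j-1}+t_s-\vartheta_j=z_j^k+O(\hat w_k^3)$, and (12) yields

$$w_j^k=(z_j^k)_++O(\hat w_k^2).\tag{14}$$

Equations (13) and (14) at index $k-1$ also give $w_j^{k-1}=(z_j^k)_++O(\hat w_{k-1}^2)$. Substituting into (13), we obtain (11) with error $O(\hat w_k^4+\hat w_{k-1}^4)$.

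*Step 4: decay.* Even when its slips overlap by $O(\eta)$, $U^\theta$ solves the model up to an extra force $O(\eta^2)$. By (2), the solution is within $O(\eta^2)$ of $U^\theta$ until time $T$. Thus $Q^0=\bar\theta-\theta+O(\eta^2)$. By Step 1, the overlaps in windows $-2$ and $-1$ are $O(\eta)$.

Let $E_k^4=\sum_{j\text{ tight}}(z_j^k)_+^4$, and set $\rho_i=\rho_0$ for $i<0$. We prove the following by induction on $k$:

- $E_k\le\rho_k$;
- the overlaps in each window $i$ with $-2\le i<k$ are at most $2\rho_i$;
- the state is within $\delta$ of the reference until time $(k+1)T$.

For large $K$ these hold at $k=0$. Suppose they hold at $k$. Since overlaps are $O(\delta)$, Eq. (14) shows that those in window $k$ are at most $2\rho_k$, provided $\delta$ was chosen small. So (11) holds at $k$, and Taylor expansion gives

$$E_{k+1}^4=E_k^4-\frac4c\,\zeta^k\cdot\nabla A\zeta^k+O(\rho_k^7).$$

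On the ring $\nabla$ commutes with $A$, and $\nabla+\nabla^{\mathsf T}=\nabla^{\mathsf T}\nabla$. Since $A\ge1$,

$$\zeta\cdot\nabla A\zeta=\tfrac12\,\nabla\zeta\cdot A\nabla\zeta\ge\tfrac12|\nabla\zeta|^2 .$$

Because $\zeta^k$ vanishes on some bond, this is at least a positive constant times $E_k^6$. We choose $\mu$ so that

$$E_{k+1}^4\le E_k^4-8\mu E_k^6+O(\rho_k^7)\le\rho_k^4(1-4\mu\rho_k^2)\le\rho_{k+1}^4$$

for small $\eta$.

Summing (11) gives $Q^{k+1}=O(\eta)$. By Step 2, the state at time $(k+1)T$ is then within $O(\eta)$ of the reference. Equation (2) keeps it within $\delta$ for another period, which closes the induction.

The increments of $Q^k$ are summable, so $Q^\infty$ exists, and $z_j^\infty\le0$ on tight bonds. Convergence of the motion follows from Step 2. ∎

### C. Locking of a string of blocks

The recursion (11) does not preserve the sign of the overlaps. We therefore need a criterion which ensures that a string of blocks ends up as one event.

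**Lemma 3.** Fix $\kappa>0$. Suppose that bonds $b+1,\dots,b+n-1$ are tight and that $\zeta^k_b=\zeta^k_{b-1}=0$ for all $k$. Suppose also that, for some $H>Q_b^\infty$ and $1\le L<n$,

$$z_j^0\ge\kappa\eta\quad(b<j\le b+L),\qquad Q_j^0\ge H+\kappa\eta\quad(b+L<j<b+n).$$

Then, for small $\eta$, $z_j^\infty=0$ for all $b<j<b+n$.

*Proof.* Relabel so that $b=0$. Define $p_0=0$, $p_1=1$ and $\epsilon(p_{i+1}+p_{i-1})=\omega^2p_i$. This sequence is increasing. When $\zeta_0=\zeta_{-1}=0$, induction on $j$ gives

$$\sum_{i=1}^jp_i(\nabla A\zeta)_i=\epsilon\big[(p_j+p_{j+1})\zeta_j-p_{j+1}\zeta_{j-1}-p_j\zeta_{j+1}\big].\tag{15}$$

For $1\le j<n$ put

$$\sigma_j^k=\sum_{i=1}^jp_iz_i^k,\qquad G_j^k=\max(\sigma_j^k,\;Q_j^k-H).$$

In both (15) and $(A\zeta)_j$, only $\zeta_j$ has a positive coefficient. Hence (11) gives

$$G_j^{k+1}\ge G_j^k-C(z_j^k)_+^3-C\rho_k^4,$$

and the same inequality holds for $\sigma_1=z_1$.

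If $j\ge2$ and $z_j^k>0$, then $G_j^k\ge G_{j-1}^k+z_j^k$, while $C(z_j^k)^3\le z_j^k$. So in all cases

$$G_j^{k+1}\ge\min(G_j^k,G_{j-1}^k)-C\rho_k^4\qquad(j\ge2).$$

Choose $\kappa'>0$ with $\kappa'\le\kappa/K$ and $C\kappa'^2\le\mu/2$. Take $\eta$ so small that $C\rho_0\le\kappa'\mu/2$ and $z-Cz^3$ increases on $[0,\rho_0]$. The bounds $z_1^k\ge\kappa'\rho_k$ and $G_j^k\ge\kappa'\rho_k$ hold at $k=0$. They pass from $k$ to $k+1$ because

$$\kappa'\rho_k-C\kappa'^3\rho_k^3-C\rho_k^4\ge\kappa'\rho_{k+1}.$$

Hence $G_{n-1}^\infty\ge0$. But $Q_{n-1}^\infty\le Q_0^\infty<H$, so $\sigma_{n-1}^\infty\ge0$. This is a sum of nonpositive terms $p_iz_i^\infty$, so each of them vanishes. ∎

### D. The distributions

*Proof of Theorem 2.* Convergence follows from Lemma 2. For $0\le j\le d$ define

$$\underline S_j=\min_{0\le i\le j}S_i,\qquad W_j=S_j-\underline S_j,$$

and note that $|W_j-W_{j-1}|\le1$. We first show that the final phases follow the running minimum of the walk:

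$$\underline S_j-O(\eta)\le Q_j^\infty/\eta\le\underline S_j+2\epsilon+O(\eta).\tag{16}$$

For $1\le j\le d$, Eq. (11) gives

$$Q_j^{k+1}\ge Q_j^k-\omega^2\zeta_j^k-O(\rho_k^4)\ge\min(Q_j^k,Q_{j-1}^k)-O(\rho_k^4).$$

Also $Q_0^{k+1}\ge Q_0^k-O(\rho_k^4)$. Thus $Q_j^k\ge\eta\underline S_j-O(\eta^2)$ for all $k$, which proves the left inequality.

Let $\Xi^k=\sum_{i<k}\zeta^i\ge0$, and extend $\Xi^k$ and $W$ by zero from $[0,d]$ to all integers. On $[0,d]$,

$$A\Xi^k=Q^0-Q^k+O(\eta^2)\le\eta W+O(\eta^2),\tag{17}$$

and elsewhere $A\Xi^k\le0$. On the integers, $A^{-1}$ has the positive kernel $\Gamma_l=\frac{1-r}{1+r}r^{|l|}$, where $r\in(0,1)$ solves $r=\epsilon(1-r)^2$. Consequently

$$\Xi_i^k\le\eta\sum_l\Gamma_{i-l}W_l+O(\eta^2).\tag{18}$$

Now choose $i\le j$ with $S_i=\underline S_j$. Then $W_l\le|l-i|$ and $Q_i^\infty\ge Q_j^\infty$. Using the equality in (17) for the term $l=i$, we find

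$$0\le\Xi_i^\infty\le\Gamma_0(\eta\underline S_j-Q_j^\infty)+\eta\sum_l\Gamma_l|l|+O(\eta^2).$$

Since $\sum_lr^{|l|}|l|=2\epsilon$, this completes the proof of (16).

*Upper bounds.* Let $h_0=2\epsilon+1$. If blocks $b,\dots,b+n-1$ belong to one event, then $Q_b^\infty=Q_{b+n-1}^\infty$. By (16), $\underline S_{b+n-1}\ge\underline S_b-h_0$. So for some $i\le b$,

$$S_l-S_i\ge-h_0\qquad(i\le l\le b+n-1).$$

Fix $x_0>0$ such that $X_1\ge x_0$ and $X_1\le-x_0$ both have positive probability. Placing a fixed number of steps of size at least $x_0$ in front of a walk shows that

$$\Pr(S_1,\dots,S_{l-1}\ge-h_0)\le C'P_l,$$

with $C'$ independent of $N$. For $b=0$ this is the upper bound in (b). For negative mean, summing over $i$ gives $R(n)\le C'\sum_{l\ge n}P_l\le C''P_n$.

*Lower bounds.* We shall fix a small $\kappa>0$, and then a large $L$ with $L\kappa\ge2\epsilon+2$. Both depend only on $\epsilon$ and the law of $X_1$. By monotonicity it suffices to treat $n>L$. For $L\le b\le d-n+1$, impose three independent conditions:

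1. $W_{b-L}=0$, and $X_l\le-x_0$ for $b-L<l\le b$.
2. $\kappa\le X_l\le2\kappa$ for $b<l\le b+L$.
3. $S_l>S_{b+L}$ for $b+L<l<b+n$.

For negative mean, reversing the steps gives $\Pr(W_{b-L}=0)\ge\Pr(\sup_lS_l\le0)>0$. So the three conditions have probability at least $c'P_n$, with $c'>0$ independent of $N$, $b$ and $n$.

Under these conditions $W_l\le2\kappa|l-b|$ for $|l-b|\le L$, and $W_l\le|l-b|$ everywhere. By (18), we can choose $\kappa$ and $L$ so that

$$(1+4\epsilon)\,\Xi_i^k\le\eta x_0/2\qquad\text{for }|i-b|\le2\text{ and all }k.$$

For $j=b-1$ and $j=b$, Eq. (17) then gives

$$z_j^k\le\eta X_j+(1+3\epsilon)\Xi_{j-1}^k+\epsilon\,\Xi_{j+1}^k+O(\eta^2)\le-\eta x_0/4 .$$

Hence $\zeta_b^k=\zeta_{b-1}^k=0$ for all $k$, and an event of the limiting state begins at block $b$.

Take $H=\eta(S_b+h_0)$. Equation (16) gives $H>Q_b^\infty$. Conditions 2 and 3 give the remaining hypotheses of Lemma 3, with $\kappa/2$ in place of $\kappa$. So this event has at least $n$ blocks.

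For $n\le N/2$ and large $N$, there are at least $N/4$ admissible values of $b$. Thus $R(n)\ge c'P_n/4$. The asymptotics of $P_n$ and Eq. (7) now give (a).

For $b=0$, bonds $0$ and $-1$ are not tight, because $J\ge2$. Condition 1 is then unnecessary, and the argument gives the lower bound in (b) for any mean. ∎

### E. Events with strict overlap

*Proof of Theorem 3.* Choose a reference whose tight bonds are those inside the arcs. Consider an arc with $n\ge2$ blocks, and number its bonds $1,\dots,n-1$. Bonds $-1$, $0$ and $n$ are not tight. On this arc, as long as $z^k>0$, Eq. (11) becomes

$$z^{k+1}=z^k-c\,\mathsf M(z^k)^3+O(\rho_k^4).$$

Here $\mathsf M$ is the restriction of $\nabla A$, and powers are taken entrywise.

Equation (15) reads $\mathsf{LM}=\mathsf R$, where $\mathsf L_{ji}=p_i$ for $i\le j$ and is zero otherwise. The matrix $\mathsf R$ is tridiagonal and irreducibly diagonally dominant, with positive diagonal and negative adjacent entries. Gaussian elimination factors it into two bidiagonal matrices with the same signs.

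The inverses of these factors have nonnegative minors, and so does $\mathsf L$. Thus $\mathsf M^{-1}=\mathsf R^{-1}\mathsf L$ is totally nonnegative, and its entries are positive. We use the fact that a totally nonnegative matrix has real nonnegative eigenvalues [16].

For small $s>0$, the increasing map $a\mapsto(\mathsf M^{-1}a/c)^{1/3}$ sends the box $[s,1/s]^{n-1}$ into itself. Brouwer's theorem gives a positive vector $a$ with $c\,\mathsf Ma^3=a$.

Let $\mathsf H=c\,\mathsf M\operatorname{diag}(a^2)$. Its inverse is totally nonnegative and fixes the positive vector $a$, so it has spectral radius 1. All eigenvalues of $\mathsf H$ are therefore real and at least 1. Hence there is a scalar product in which $e\cdot(1-3\mathsf H)e\le-|e|^2$.

Choose $\theta$ with $\nabla(\bar\theta-\theta)=\eta a$ on every arc. Write $z^k=\lambda_k(a+e^k)$, where $\lambda_0=\eta$ and $\lambda_{k+1}=\lambda_k(1-\lambda_k^2)$. Then $\lambda_k\asymp\rho_k$ and $e^0=O(\eta)$. The recursion gives

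$$e^{k+1}=e^k+\lambda_k^2\big[(1-3\mathsf H)e^k+O(|e^k|^2+\lambda_k)\big],$$

and therefore

$$|e^{k+1}|\le(1-\lambda_k^2/2)|e^k|+C\lambda_k^2(|e^k|^2+\eta).$$

For small $\eta$, a fixed small ball is invariant, so $z_j^k\ge\lambda_ka_j/2$ for all $k$. By Lemma 2, the actual overlaps $z_j^k+O(\rho_k^2)$ are positive in every window. The slips on the other bonds stay separated. This holds for every initial state within $\eta^2$ of that of $U^\theta$. ∎

## IV. Conclusions

We have derived exponential tails for the number of blocks, the moment and the duration of events from the equations of motion of the homogeneous BK model. The result includes equal spring constants with the friction and pulling speed of Ref. [4]. It gives the characteristic scales, the prefactor $n^{-3/2}$, and the point at which the exponential law gives way to a power law. The value $\nu_l=2$ found in Ref. [4] coincides with the threshold below which every slip, in every solution, has a minimum length independent of the pulling speed.

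Theorem 3 shows that the parameters alone do not determine the statistics. The independence of initial conditions reported in Ref. [4] fails on open sets, so any exponential law for the ring must refer to an ensemble.

Our ensemble lies close to a relay wave. The allowed amplitude $\eta_0$ depends on $N$, although the constants in Eq. (8) do not. We have not shown that the initial conditions used in the simulations lead to relay states, and we have not treated open boundaries. Those two questions remain open.
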